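\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{parskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\renewcommand{\emptyset}{\varnothing}

\title{A short proof of Steiner's step towards Vizing's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Vizing conjectured that $\gamma(G\square H)\ge\gamma(G)\gamma(H)$ for all graphs $G$ and $H$, where $\gamma$ is the domination number and $\square$ is the Cartesian product. Clark and Suen proved this inequality with a factor $\frac12$ on the right. In 2026, Steiner raised the factor to $\frac{5+\sqrt{73}}{24}\approx0.5643$, and Aliabadi and Krop then raised it to $\frac23$.

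\noindent We give a self-contained proof of Steiner's theorem in about a page, with the slightly better factor $\frac7{12}$. It consists of a single application of the Clark--Suen counting argument, to a smallest dominating set that contains a prescribed $2$-packing.
\end{abstract}

\section{Introduction}

A set of vertices of a graph $G$ is \emph{dominating} if it meets the closed neighborhood of every vertex, and the \emph{domination number} $\gamma(G)$ is the least size of such a set. The best-known problem about this parameter concerns the Cartesian product\footnote{The graph $G\square H$ has vertex set $V(G)\times V(H)$, and the closed neighborhood of $(g,h)$ is $(N_G[g]\times\{h\})\cup(\{g\}\times N_H[h])$.} of two graphs.

\begin{conj}[Vizing~\cite{vizing63,vizing68}]
Any two graphs $G$ and $H$ satisfy
$$\gamma(G\square H)\ge\gamma(G)\gamma(H).$$
\end{conj}

The survey~\cite{survey} describes the history of the conjecture. Here we discuss only bounds that hold for every pair of graphs. Clark and Suen~\cite{clarksuen} showed in 2000 that $\gamma(G\square H)\ge\frac12\gamma(G)\gamma(H)$, and lower-order terms were added by Suen and Tarr~\cite{suentarr} and by Zerbib~\cite{zerbib}. Bre\v{s}ar~\cite{bresar} refined the argument using \emph{$2$-packings}, which are sets of vertices with pairwise disjoint closed neighborhoods. Writing $\rho(G)$ for the largest size of a $2$-packing in $G$, he proved that
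\begin{equation}\label{eq:bresar}
\gamma(G\square H)\ge\frac{2\gamma(G)-\rho(G)}{3}\,\gamma(H).
\end{equation}
This beats the factor $\frac12$ only when $\rho(G)<\gamma(G)/2$. The first better factor valid for all graphs is due to Steiner.

\begin{thm}[Steiner~\cite{steiner}]\label{thm:steiner}
Any two graphs $G$ and $H$ satisfy
$$\gamma(G\square H)\ge\frac{5+\sqrt{73}}{24}\,\gamma(G)\gamma(H).$$
\end{thm}

Steiner's proof optimizes over three lower bounds: inequality~\eqref{eq:bresar}, a bound in terms of integer packing functions that relies on K\"onig's theorem, and a consequence of a theorem of Hou and Lu~\cite{houlu}. Aliabadi and Krop~\cite{ak} subsequently found a more direct argument, which gives the factor $\frac23$.

The purpose of this paper is to give a still simpler proof of Theorem~\ref{thm:steiner}. We prove the following statement, which implies it because $\sqrt{73}<9$.

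\begin{thm}\label{thm:main}
Any two graphs $G$ and $H$ satisfy
$$\gamma(G\square H)\ge\frac7{12}\,\gamma(G)\gamma(H).$$
\end{thm}

Theorem~\ref{thm:main} follows by completing a square in the next inequality, which adds one term to~\eqref{eq:bresar}. The added term makes up for the weakness of~\eqref{eq:bresar} when both factors have large $2$-packings.

\begin{thm}\label{thm:packing}
Any two graphs $G$ and $H$ satisfy
$$\gamma(G\square H)\ge\frac{2\gamma(G)-\rho(G)}{3}\,\gamma(H)+\frac{\rho(G)\rho(H)}{3}.$$
\end{thm}

The closest earlier work is~\cite{ak}. Like the proofs in~\cite{bresar,steiner,ak}, ours partitions $V(H)$ and uses the exchange argument of Clark and Suen~\cite{clarksuen}. The idea of making the closed neighborhoods of a $2$-packing into parts of the partition is due to Aliabadi and Krop~\cite[Lemma~3.3]{ak}. Theorem~\ref{thm:packing} is weaker than their Corollary~1.2, and it can also be assembled from their lemmas (compare their Remark~3.8). Our contribution is the observation that this weaker inequality suffices for Theorem~\ref{thm:steiner}, together with a direct proof of it.

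Specifically, the proof in~\cite{ak} splits a dominating set of $G\square H$ into three classes, according to position relative to the packing. It establishes four counting inequalities between these classes (Lemmas~3.4--3.7 there) and takes a weighted combination of them. These include a refined exchange bound that exempts the vertices above the packing, and a second, separate count on the packing parts. We use neither of these two steps, nor the three classes, nor the weighted combination. Instead, we require the dominating set of $H$ in the Clark--Suen argument to contain the packing, and sum once over all parts. The price is the factor $\frac7{12}$ in place of $\frac23$.

\paragraph*{Notation and Terminology.} Graphs are finite, simple and non-empty. The closed neighborhood of a vertex $v$ in $G$ is $N_G[v]$. A set $A\subseteq V(G)$ \emph{dominates} $v$ if it meets $N_G[v]$, and it dominates a set $S\subseteq V(G)$ if it dominates each vertex of $S$. We write $\gamma_G(S)$ for the least size of a set dominating $S$. No vertex dominates two vertices of a $2$-packing, so $\rho(G)\le\gamma(G)$.

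\paragraph*{Organization.} Section~\ref{sec:aux} contains the one lemma that we need. Theorems~\ref{thm:packing} and~\ref{thm:main} are proved in Section~\ref{sec:proof}. None of the results quoted above is used in the proofs.

\paragraph*{AI Disclosure.} This paper was written by an AI model.

\section{An auxiliary result}\label{sec:aux}

The following estimate goes back to Bre\v{s}ar~\cite{bresar}; see also~\cite[Lemma~2.2]{steiner}. We prove it by induction rather than with a maximum matching.

\begin{lem}\label{lem:pairs}
If $G$ is a graph and $S\subseteq V(G)$, then $2\gamma_G(S)\le|S|+\rho(G)$.
\end{lem}

\begin{proof}
If $S$ is a $2$-packing (possibly empty), then $\gamma_G(S)\le|S|\le\rho(G)$ and the claim follows. Otherwise some vertex dominates two distinct vertices $s,s'\in S$. Then $\gamma_G(S)\le1+\gamma_G(S\setminus\{s,s'\})$, and induction on $|S|$ finishes the proof.
\end{proof}

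\section{Proofs of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:packing}]
Let $Q$ be a maximum $2$-packing of $H$, and let $X$ be smallest among the dominating sets of $H$ that contain $Q$. Assign each vertex of $H$ to a vertex of $X$ that dominates it, choosing a vertex of $Q$ whenever possible. As $Q$ is a $2$-packing, this partitions $V(H)$ into sets $\pi_x\subseteq N_H[x]$, $x\in X$, with $\pi_x=N_H[x]$ for all $x\in Q$.

Let $D$ be a minimum dominating set of $G\square H$. For $g\in V(G)$ and $x\in X$, put
$$D_g:=\{h\in V(H):(g,h)\in D\},\qquad A_x:=\{g\in V(G):D_g\cap\pi_x\ne\emptyset\},$$
and let $L_x$ be the set of vertices of $G$ not dominated by $A_x$. Since the parts are disjoint, $\sum_{x\in X}|A_x|\le|D|$.

If $g\in L_x$, then $D$ has no vertex in $N_G[g]\times\pi_x$. Every vertex of $\{g\}\times\pi_x$ must then be dominated from within $\{g\}\times V(H)$, so
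\begin{equation}\label{eq:key}
D_g\text{ dominates }\pi_x\text{ in }H,\quad\text{although}\quad D_g\cap\pi_x=\emptyset.
\end{equation}
This is impossible when $\pi_x=N_H[x]$, since every set dominating $x$ meets $N_H[x]$. Hence $L_x=\emptyset$ for all $x\in Q$.

Now fix $g\in V(G)$. Delete from $X$ every $x$ with $g\in L_x$, and then add $D_g$. The resulting set still contains $Q$, and by~\eqref{eq:key} it still dominates every part. By the choice of $X$, at most $|D_g|$ vertices were deleted. Summing over $g$ gives $\sum_{x\in X}|L_x|\le|D|$.

Finally, $\gamma(G)\le|A_x|+\gamma_G(L_x)$ for every $x\in X$. The last term vanishes for $x\in Q$, and for the other $|X|-\rho(H)$ vertices $x$ we bound it by Lemma~\ref{lem:pairs}. Doubling and summing over $X$, we obtain
\begin{align*}
2\gamma(G)|X|&\le\sum_{x\in X}\bigl(2|A_x|+|L_x|\bigr)+\rho(G)\bigl(|X|-\rho(H)\bigr)\\
&\le3|D|+\rho(G)\bigl(|X|-\rho(H)\bigr).
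\end{align*}
Thus $3|D|\ge(2\gamma(G)-\rho(G))|X|+\rho(G)\rho(H)$. The theorem follows because $|X|\ge\gamma(H)$ and $\rho(G)\le\gamma(G)$.
\end{proof}

It remains to name the two factors in the right order.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $G\square H\cong H\square G$, we may assume that $t:=\rho(G)/\gamma(G)$ is at most $\rho(H)/\gamma(H)$. Theorem~\ref{thm:packing} then gives
\[
\frac{\gamma(G\square H)}{\gamma(G)\gamma(H)}\ge\frac{2-t+t^2}{3}=\frac7{12}+\frac13\Bigl(t-\frac12\Bigr)^2\ge\frac7{12}.\qedhere
\]
\end{proof}

\end{document}
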